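# Existence and Stability of Quasicrystalline Domain Walls in Dissipative Patterns

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Malomed and Rotstein proposed that an eightfold quasiperiodic (QP) pattern can be created inside a wall between two domains of square cells rotated by 45 degrees. Their construction was approximate and numerical, treated one orientation of the wall, and left its stability open. We prove that the coupled Ginzburg-Landau (GL) equations have a nonlinearly stable wall for every orientation and in the entire stability region of the squares, including a part in which walls were believed not to exist. For the original orientation, in which one mode does not diffuse, the admissible wall is unique and has exactly one internal boundary. Small perturbations obeying a mild condition at this boundary relax to a shifted wall like $t^{-\nu}$ for every $\nu<1$, and the limiting exponent 1 is optimal. We also construct stable twelvefold walls between hexagonal domains. In both cases broad walls have an explicit limiting profile that does not depend on the orientation.

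## 1. Introduction

Eightfold and twelvefold QP planforms are stationary solutions of the amplitude equations for convection and related systems, but they are stable only for rather special nonlinear couplings [1]. Malomed and Rotstein [2] suggested a way around this restriction, modelled on the theory of walls between rolls [3]. Two rotated periodic patterns overlap inside the wall that separates them, so a broad wall is a stripe of a QP pattern.

They studied squares with one wave vector normal to the wall, for couplings close to a degenerate point. In terms of their parameter $m$, the squares are stable for $m<1$. They computed walls for $0<m<1$ and argued that there are none for $m<0$. Other orientations, the twelvefold case and the dynamical stability were not analyzed. The construction is recalled in [4,5], and we know of no proof of existence or stability.

Rigorous results are available for walls with two modes. These include existence and stability [6], and uniqueness by the sliding method [7]. If one of the two modes does not diffuse, the wall is explicit [5] and is the unique energy minimizer [8]. The present problem has two further difficulties. Three or more mutually competing modes obey no comparison principle. In addition, the non-diffusing mode relaxes arbitrarily slowly near the point where it vanishes, so the linearized dynamics has no spectral gap.

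Our objective is to settle the problem of [2] within the GL equations. The central results are Theorem 2 (sharp existence range, uniqueness and structure) and Theorem 5 (stability with the optimal exponent). Their new ingredients are a Wronskian argument for the internal boundary and a gradient inequality that replaces the spectral gap. Theorems 1, 3 and 4 cover other orientations and hexagons. We use the direct method as in [6], the sliding method [9,7], Simon's convergence argument [10] and Modica's lower bound [11]. The description of a broad wall by a single angle goes back, for rolls, to [3].

Section 2 introduces the equations. Stationary walls are studied in section 3 and their dynamics in section 4. Section 5 summarizes the results and their limits.

## 2. The Model

Let $u_j(x,t)$, $1\le j\le 2n$, be the real amplitudes of modes whose wave vectors make angles $\theta_j$ with the normal to the wall.

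* For squares, $n=2$ and $\theta_j-\theta=0^\circ,90^\circ;\ 45^\circ,135^\circ$.
* For hexagons, $n=3$ and $\theta_j-\theta=0^\circ,120^\circ,240^\circ;\ 90^\circ,210^\circ,330^\circ$.

The first $n$ modes form the left domain and the others form the right one. With $D_j=\cos^2\theta_j$, the GL equations are

$$\partial_tu_j=D_ju_j''+u_j\Big(1-\sum_iG_{ji}u_i^2\Big)+\gamma u_ku_l .\tag{1}$$

For squares $\gamma=0$. For hexagons $\gamma\ge0$, and $\{j,k,l\}$ is the triad containing $j$. We have $G_{jj}=1$, and $G_{ji}=a$ for different modes of one group. Between the groups the coupling is $b$ for squares. For hexagons it is $b_{30}$ or $b_{90}$, according to the angle, and we put $b=(2b_{30}+b_{90})/3$. At most one $D_j$ vanishes, and the $D_j$ of each group add up to $n/2$.

Define
$$c=\frac{1+(n-1)a}{n},\qquad \mu=1-a,\qquad \varepsilon=b-c,$$
and assume $c>0$. Let $p$ and $q$ be the sums of $u_j^2$ over the left and right groups, and let $\sigma_j$ be the deviation of $u_j^2$ from its group average. Then Eq. (1) is the gradient flow of

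$$E[u]=\int\Big(\frac12\sum_jD_ju_j'^2+W(u)\Big)dx,$$

$$W=\frac c4\Big(p+q-\frac1c\Big)^2+\frac\varepsilon2pq+S(\sigma)-\gamma(u_1u_2u_3+u_4u_5u_6)+W_0 .\tag{2}$$

Here $S=\frac\mu4|\sigma|^2$ for squares. For hexagons $S$ has the additional term $\frac12(b_{90}-b_{30})\sum_{j\le3}\sigma_j\sigma_{j+3}$.

The periodic patterns are $u^-=(R,\dots,R,0,\dots,0)$ and $u^+=(0,\dots,0,R,\dots,R)$, where $R>0$ and $ncR^2=1+\gamma R$. We fix $W_0$ by $W(u^\pm)=0$. Throughout, $C$ and $\kappa$ denote positive constants and $\|\cdot\|$ is the $L^2$ norm. Our hypothesis is that the periodic patterns are nondegenerate ground states:

$$W(u)\ge\kappa\,\mathrm{dist}(u,\{u^-,u^+\})^2\quad\text{whenever all }u_j\ge0.\tag{H}$$

For squares, Eq. (2) shows that (H) is equivalent to

$$|a|<1,\qquad\varepsilon>0,\tag{3}$$

which is their linear stability condition. In the notation of [2], $a=2g_2$, $b=2g_1$, $\mu=\mu_2$ and $\varepsilon=\mu_2(1-m)/2$. Thus (3) includes $m\le0$, and $\mu_2$ need not be small. The equations of [2] are the case $\theta=0$, $u_3=u_4$.

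A *wall* is a bounded nonnegative stationary solution with $u(\pm\infty)=u^\pm$. It is *minimal* if its energy equals the infimum $E_0$ of $E$ among fields joining $u^-$ to $u^+$.

## 3. Analytical Results

**Theorem 1.** *Under (H), a minimal wall exists for every $\theta$. Each mode with $D_j>0$ is strictly positive in it.*

*Proof.* Since $E[|u|]\le E[u]$, we may take $u_j\ge0$. Let $v$ collect the diffusing modes. Let $W_r(v)$ be the minimum of $W$ over the remaining mode, if there is one, and let $E_r$ be the corresponding energy. As $W$ is strictly convex in the square of that mode, the minimizing value is a continuous function of $v$. The potential $W_r$ is continuous and satisfies (H), with wells $v^\pm$.

Shift a minimizing sequence $v^k$ so that $v^k(0)$ is equidistant from the wells. It is bounded in $H^1_{loc}$, so a subsequence converges locally uniformly to some $v$ with $E_r[v]\le E_0$. By (H) and uniform continuity, $v$ tends to a well at each end.

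Suppose that $v(+\infty)=v^-$. Each $v^k$ has energy at least $\kappa$ on $[-1,0]$. Replace it by $v^-$ on $x<L-1$, and interpolate linearly on $[L-1,L]$. For large $L$ and then large $k$, this lowers the energy by at least $\kappa/2$, which is impossible. Hence $v(+\infty)=v^+$, and likewise $v(-\infty)=v^-$.

The resulting field also minimizes $E$ without the sign constraint, so it solves the stationary equations. Positivity follows from $D_ju_j''\le Cu_j$ and the strong maximum principle. ∎

For squares, all four harmonics are therefore present everywhere unless $\theta$ is a multiple of $45^\circ$. Those angles are equivalent, by relabelling and reflection, to $\theta=0$, which we now consider. Here $D=(1,0,\frac12,\frac12)$ and

$$\partial_tu_2=u_2(g-u_2^2),\qquad g=1-au_1^2-b(u_3^2+u_4^2).\tag{4}$$

Write $g_\pm=\max(\pm g,0)$. A stationary state with $u_2=0$ on a subset of $\{g>0\}$ of positive measure is linearly unstable by Eq. (4). We therefore call a wall *admissible* if $u_2^2=g_+$. Minimal walls are admissible.

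**Theorem 2.** *For squares with $\theta=0$ and $|a|<1$, an admissible wall exists if and only if $\varepsilon>0$. It is unique up to translation. The amplitudes $B=u_1$ and $A=u_3=u_4$ are of class $C^2$, with $B'<0<A'$. The function $g$ has exactly one zero $x_0$, and $g'(x_0)<0$.*

*Proof. Step 1: reduction.* In any wall $u_1,u_3,u_4>0$, and
$$(u_3'u_4-u_3u_4')'=2\mu u_3u_4(u_3^2-u_4^2).$$
On a maximal interval where $u_3>u_4$, this Wronskian would increase strictly from a nonnegative value to a nonpositive one. The same applies with the indices exchanged, so $u_3=u_4=A$.

Now $q=2A^2$ and $p=B^2+g_+$, and the equations become

$$A''=V_AA,\quad B''=V_BB,\qquad V_A=2(cq+bp-1),\quad V_B=B^2+bq+ag_+-1.\tag{5}$$

Substituting the definition of $g$ gives

$$V_B=\mu(B^2-g_+)+g_-,\qquad \Delta:=V_A-V_B=2\varepsilon(p-q)+g_- .\tag{6}$$

Since $g(+\infty)=-\varepsilon/c$ and $u_2(+\infty)=0$, we need $\varepsilon\ge0$. If $\varepsilon=0$, then $(A'B-AB')'=ABg_-\ge0$. This Wronskian vanishes at both ends, so $A/B$ is constant, which is impossible. For $\varepsilon>0$, Theorem 1 provides a wall.

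*Step 2: uniqueness and monotonicity.* The slopes of $V_A$ in $B^2$ and of $V_B$ in $A^2$ equal $2b$ or $2b\mu$, and are positive. Also $V_A>0$ where $A\ge R$, and $V_B>0$ where $B\ge R$. The maximum principle gives $0<A,B<R$.

Put $w=(A,-B)$ and write Eq. (5) as $w''=F(w)$. The map $F$ is locally Lipschitz, and $F_i$ is strictly decreasing in the other component. At the limits $w^\pm$ its Jacobian is diagonal and positive, so it is strictly diagonally dominant near them.

Let $\tilde w$ be another wall, and put $\hat w=\tilde w(\cdot+s)$ and $z=\hat w-w$. Suppose that $\min(z_1,z_2)$ has a negative minimum, attained by $z_i$ at $x$. Then $F_i(\hat w)\ge F_i(w)$ at $x$. If $w(x)$ is near $w^-$, so is the componentwise minimum $\hat w\wedge w$, and diagonal dominance gives
$$F_i(\hat w)\le F_i(\hat w\wedge w)<F_i(w),$$
a contradiction. The componentwise maximum similarly excludes that $\hat w(x)$ is near $w^+$. Thus $-L<x<L-s$ for some $L$ independent of $s$.

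It follows that $z\ge0$ for $s\ge2L$. Decrease $s$ until the value $s_*$ below which this first fails. This value is finite, since $\hat w\to w^-$ as $s\to-\infty$. At $s_*$, the strong maximum principle and the strict coupling give either $z\equiv0$ or $z_1,z_2>0$. In the latter case positivity on the bounded interval above persists for slightly smaller $s$, so that still $z\ge0$, a contradiction. Hence $\tilde w$ is a translate of $w$.

Taking $\tilde w=w$ gives $w'\ge0$. Since $(w_i')''\le Cw_i'$ almost everywhere, $w_i'>0$.

*Step 3: the internal boundary.* Put $P=-(B^2)'>0$ and $Q=q'>0$, so that $g'=aP-bQ$. We have $g(-\infty)>0>g(+\infty)$, so the assertion is clear for $a\le0$. Let $a>0$, and let $x_0$ be the first zero of $g$. We show that $g'<0$ on $[x_0,\infty)$.

Otherwise, let $x_1\ge x_0$ be the first point with $g'=0$. There $g\le0$ and $g''\ge0$. By Eq. (6), $V_B(x_1)>0$, so $(B^2)''>0$ at $x_1$. As $g''=-a(B^2)''-bq''$, we get $q''<0$ and hence $V_A<0$ there. Consequently $\Delta(x_1)<0$.

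The Wronskian $\omega=Q'P-QP'=P^2(Q/P)'$ satisfies $b\,\omega(x_1)=-Pg''(x_1)\le0$. Differentiating Eq. (5) gives $Q''=4V_AQ+2qV_A'$ and $P''=4V_BP-2B^2V_B'$. Hence, almost everywhere,

$$\omega'=4PQ\Delta+2qPV_A'+2B^2QV_B' .\tag{7}$$

The function $p=\max(B^2,\,1+\mu B^2-bq)$ is decreasing, so Eq. (6) yields
$$V_B'\le-\mu P+C(g')_-,\qquad \Delta'\le-2\varepsilon Q+(g')_- .$$
Thus $V_B$, $\Delta$ and $V_A=V_B+\Delta$ decrease near $x_1$, and on any interval where $g'\ge0$.

By Eq. (7), $\omega<0$ just to the right of $x_1$. There $Q/P<a/b$, that is, $g'>0$. As long as $g'>0$, the function $\Delta$ stays negative, and both $\omega$ and $Q/P$ keep decreasing. So $g'$ never returns to zero, and $\omega$ is negative and decreasing on $(x_1,\infty)$. This contradicts $\omega(+\infty)=0$. ∎

Theorem 2 confirms the two sublayers found in [2]: there are four harmonics for $x<x_0$ and three for $x>x_0$. It also corrects two statements made there. First, walls exist for $m\le0$. The decay rate of $A$ at $-\infty$ is $\sqrt{2\varepsilon/c}$, which is real for all $m<1$. Second, $A'$ and $B'$ do not jump at $x_0$. Only $u_2\sim\mathrm{const}\,\sqrt{x_0-x}$ is singular.

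We return to arbitrary $\theta$ and to both lattices, and determine the shape of a broad wall. Fix $a$ and $b_{90}-b_{30}$ so that $S$ is positive definite. This means $\mu>0$ for squares and $|b_{90}-b_{30}|<\mu$ for hexagons. Set $\varepsilon=\delta\varepsilon_1$ and $\gamma=\delta\gamma_1$, and define

$$U(\varphi)=\frac{2\varepsilon_1}{c}\sin^2\varphi\cos^2\varphi+\frac{4\gamma_1}{\sqrt{27c}}(1-\cos^3\varphi-\sin^3\varphi),\qquad \varepsilon_M=-4(2-\sqrt2)\gamma_1\sqrt{\frac c{27}} .$$

**Theorem 3.** *Let $\varepsilon_1>\varepsilon_M$. Then (H) holds for small $\delta>0$. As $\delta\to0$, uniformly in $\theta$,*
$$E_0/\sqrt\delta\to F_0:=\frac1{2c}\int_0^{\pi/2}\sqrt U\,d\varphi .$$
*In the variable $X=\sqrt\delta\,x$, all minimal walls, suitably centered, converge in $L^2_{loc}$ to*

$$u_j=\frac{\cos\Phi}{\sqrt{nc}}\ \ (j\le n),\qquad u_j=\frac{\sin\Phi}{\sqrt{nc}}\ \ (j>n),\qquad \frac{d\Phi}{dX}=\sqrt{U(\Phi)},\quad\Phi(0)=\frac\pi4 .\tag{8}$$

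*Proof.* With $z=\cos\varphi+\sin\varphi\in[1,\sqrt2]$, one has

$$1-\cos^3\varphi-\sin^3\varphi=\frac{2(z+2)}{(z+1)^2}\sin^2\varphi\cos^2\varphi .\tag{9}$$

The fraction has a negative derivative and equals $2(2-\sqrt2)$ at $z=\sqrt2$. Hence $\varepsilon_1>\varepsilon_M$ gives $U\ge\kappa\sin^2\varphi\cos^2\varphi$.

Write $p=r^2\cos^2\varphi$ and $q=r^2\sin^2\varphi$. We have $u_1u_2u_3\le(p/3)^{3/2}$, and similarly for the other triad. Therefore
$$W\ge S(\sigma)+Y(r)+\frac\varepsilon2r^4\sin^2\varphi\cos^2\varphi+\frac{\gamma r^3}{\sqrt{27}}(1-\cos^3\varphi-\sin^3\varphi),$$
with equality for $\sigma=0$. Here $Y=\frac c4(r^2-1/c)^2-\gamma r^3/\sqrt{27}+W_0$ has the nondegenerate minimum $0$ at $r_*=\sqrt nR=c^{-1/2}+O(\delta)$. At $r=c^{-1/2}$ the last two terms add up to $\delta U/4c$. Away from this radius they are dominated by $Y$. For small $\delta$ we obtain

$$W\ge\kappa\big[(r^2-r_*^2)^2+|\sigma|^2+\delta pq\big],\tag{10}$$

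which implies (H).

When $\sigma=0$ and $r$ is constant, the gradient energy density is $r^2\varphi'^2/4$ for every $\theta$. The trial field $\sigma=0$, $r=r_*$, $\varphi=\Phi(X)$ thus gives $E_0/\sqrt\delta\le F_0+o(1)$.

Take minimal walls along any sequence with $\delta\to0$ and $\theta\to\theta_0$. Along a subsequence, choose in each group a fixed mode with $D_j\ge\frac12$, and center the wall at a point where these two modes are equal. By Eq. (10), $\sigma$ and $r^2-r_*^2$ tend to zero in $L^2(dX)$. The modes with $D_j(\theta_0)>0$ are bounded in $H^1_{loc}$, and converge locally uniformly along a further subsequence. The remaining mode, if any, converges in $L^2_{loc}$ because $\sigma\to0$.

The limit has the form (8) with some angle $\varphi(X)$, where $\varphi(0)=\pi/4$. Lower semicontinuity gives
$$\frac1{4c}\int(\varphi_X^2+U)\,dX\le\liminf E_0/\sqrt\delta\le F_0 .$$
So $\varphi$ tends to $0$ or $\pi/2$ at each end. Since $\varphi_X^2+U\ge2\sqrt U|\varphi_X|$ and $U$ is symmetric about $\pi/4$, each half-line costs at least $F_0/2$. Equality therefore holds throughout. In particular, $\varphi$ is monotone on each half-line, with $|\varphi_X|=\sqrt U$.

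If either limit of $\varphi$ were the wrong one, the two chosen modes would cross again at points escaping to infinity. The same argument, centered there, would give a further energy $F_0$, exceeding the upper bound. Hence $\varphi=\Phi$. As the sequence was arbitrary, the convergence is uniform in $\theta$. ∎

For squares, Eq. (8) becomes

$$u_{1,2}^2\simeq\frac{1-\tanh\lambda x}{4c},\qquad u_{3,4}^2\simeq\frac{1+\tanh\lambda x}{4c},\qquad\lambda^2=\frac{2\varepsilon}c=\frac{2\mu_2(1-m)}{2-\mu_2}.\tag{11}$$

Thus, as $m\to1$ with any fixed $\mu_2$, four harmonics fill the whole core of the wall, and their amplitudes become equal at its center. The same trial field gives $E_0\le\lambda/4c$ in the entire region (3). By the Cauchy-Schwarz inequality, a mode with $D_j\ge\frac12$ then needs a distance of at least $1/(8\lambda)$ to pass between $R/4$ and $3R/4$.

For hexagons with $\gamma_1>0$, we have $U(\pi/4)=(\varepsilon_1-\varepsilon_M)/2c$. By Eq. (9), this is a nondegenerate local minimum of $U$ when $\varepsilon_1$ is close to $\varepsilon_M$. Integrating Eq. (8) shows that the limiting profile then has a plateau, whose length in $X$ is of order $|\ln(\varepsilon_1-\varepsilon_M)|$. On it all six amplitudes are nearly equal, as in the uniform twelvefold pattern. For $\varepsilon_1<\varepsilon_M$ and small $\delta$, that pattern has $W<0$ and no minimal wall exists.

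## 4. Stability Results

Equation (1) is locally well posed for perturbations in $H^1$ of the diffusing modes and in $L^2\cap L^\infty$ of the non-diffusing one. Solutions continue while these norms stay bounded. Put
$$e(t)=E[u(t)]-E_0\ge0,\qquad N(t)=\|\partial_tu\|,$$
so that $\dot e=-N^2$.

Suppose that $e^\alpha\le CN$ on $[0,T)$ for some $\alpha\in(\frac12,1)$. As in [10], we then have $-\frac d{dt}e^{1-\alpha}\ge\kappa N$ and $\dot e\le-\kappa e^{2\alpha}$. Hence

$$\int_t^TN\,d\tau\le Ce(t)^{1-\alpha},\qquad e(t)\le Ct^{-1/(2\alpha-1)} .\tag{12}$$

**Theorem 4.** *Assume (H), let all $D_j>0$, and let $\bar u$ be a minimal wall. Then $\bar u$ is Lyapunov stable in $H^1$, and every solution starting sufficiently close to it converges in $H^1$ to a minimal wall.*

*Proof.* We use the Łojasiewicz-Simon inequality [12, Theorem 1]. Let a functional be analytic near a critical point in a Banach space $\mathcal X$ that is continuously embedded in $\mathcal X^*$. If its Hessian $\mathcal X\to\mathcal X^*$ there is Fredholm of index zero, then $|E-E[\bar u]|^\alpha\le C\|E'\|_{\mathcal X^*}$ nearby, for some $\alpha\in[\frac12,1)$. We may increase $\alpha$.

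Here $E[\bar u+f]$ is a polynomial in $f\in H^1$. By (H), its Hessian is a compact perturbation of a coercive operator. So $e^\alpha\le CN$ near $\bar u$. Expanding $E$ at the critical point also gives
$$\|u-\bar u\|_{H^1}^2\le C(e+\|u-\bar u\|^2).$$
Together with Eq. (12), this shows that the solution stays near $\bar u$, that $e\to0$, and that $u$ converges in $L^2$.

The limit $u_\infty$ is a minimizer by lower semicontinuity. It is positive, since $|u_\infty|$ is a minimal wall and has no zeros. The last inequality, with $u_\infty$ in place of $\bar u$, gives convergence in $H^1$. ∎

This argument fails for the wall of [2], whose Hessian is not Fredholm. Let $\bar u$ now be the wall of Theorem 2. Write $v=(u_1,u_3,u_4)$ and $\rho=u_2^2$, and let the subscript $s$ denote a shift by $s$. Perturbations need not satisfy $u_3=u_4$.

**Theorem 5.** *Consider squares with $\theta=0$ in the region (3), and put*
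$$d=\|v(0)-\bar v\|_{H^1}+\|u_2(0)-\bar u_2\|_{L^2\cap L^\infty}.$$

*(a) If $d$ is small, the solution is global, and for all $t$*
$$\inf_s\big(\|v-\bar v_s\|_{H^1}+\|\rho-\bar\rho_s\|\big)\le Cd .$$

*(b) Fix $K\ge1$. Suppose that $u_2(x,0)\ge0$ and*

$$\rho(x',0)\le K\rho(x,0)\qquad\text{for }x_0-1\le x<x'\le x_0+1.\tag{13}$$

*If $d+\|v(0)-\bar v\|_{H^2}$ is small enough, depending on $K$, there is a small shift $s_\infty$ such that*
$$\|u(t)-\bar u_{s_\infty}\|=O(t^{-\nu})\qquad\text{for every }\nu<1 .$$

*(c) If, moreover, $\rho(x,0)$ has a positive lower bound on $[x_0-1,x_0+1]$, this estimate is false for every $\nu>1$.*

Condition (13) excludes holes in $u_2$ near the internal boundary. It holds, with some $K$, for the wall itself and for every continuous positive function.

*Proof. Step 1: the reduced energy.* We have $W_r=W|_{u_2=0}-g_+^2/4$. With $h=\rho-g_+$,

$$E=E_r[v]+\int J\,dx,\qquad J=\frac{h^2}4+\frac{\rho g_-}2,\qquad \partial_tv=-\nabla E_r[v]+\frac h2\nabla_vg .\tag{14}$$

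Consider the second variation of $E_r$ at $\bar v$. Parametrize a perturbation by $\delta u_1=B'\psi_2$ and $\delta u_{3,4}=A'\psi_1\pm A\chi$. Let $M_{12}<0$ be the off-diagonal entry of the Jacobian of $F$ along the wall. Integration by parts, using Eq. (5) and its derivative, turns the second variation into
$$\int\Big[A'^2\psi_1'^2+B'^2\psi_2'^2+|M_{12}A'B'|(\psi_1-\psi_2)^2+A^2\chi'^2+4\mu A^4\chi^2\Big]dx .$$
This is an identity for compactly supported perturbations, and a lower bound on $H^1$ by Fatou's lemma. So the Hessian $\mathcal L$ is nonnegative, and its kernel is spanned by $\bar v'$. Its essential spectrum is positive by (H). It is therefore coercive in $H^1$ on the orthogonal complement of $\bar v'$.

Any $v$ close to the family of translates can be written as $v=\bar v_s+f$, with $f\perp\bar v_s'$ and $f$ small in $H^1$. The gradient of $W_r$ is locally Lipschitz, and is smooth where $g\ne0$. By Theorem 2, the set where $|g(\bar v_s)|\le C\|f\|_\infty$ has measure $O(\|f\|_\infty)$. Hence $\|\nabla E_r[v]-\mathcal L_sf\|\le C\|f\|_{H^1}^{3/2}$, and

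$$\langle\nabla E_r[v],f\rangle\ge\kappa\|f\|_{H^1}^2,\qquad \kappa\|f\|_{H^1}^2\le E_r[v]-E_0\le C\|f\|_{H^1}^2 .\tag{15}$$

Since $\bar u$ is a critical point, $e(0)\le Cd^2$. Equations (14) and (15) give $\|f\|_{H^1}^2+\|h\|^2\le Cd^2$ while the decomposition is valid, so it remains valid. Equation (4) keeps $\rho$ bounded. This proves (a).

*Step 2: holes do not form.* Let $[0,T)$ be the maximal interval on which $\|u-\bar u\|<\eta$, where $\eta$ is small and fixed. On it $v-\bar v$ is small in $C^1$. This follows from Duhamel's formula, because $e^{t(D_j\partial_x^2-1)}$ maps $L^2$ to $C^1$ with norm at most $C(1+t^{-3/4})e^{-t}$ when $D_j>0$.

By Theorem 2, there is a fixed interval $I\subset[x_0-1,x_0+1]$ around $x_0$ such that, for $t<T$,
$$g\ge\kappa\ \text{ left of }I,\qquad -C\le g'\le-\kappa\ \text{ in }I,\qquad g\le-\kappa\ \text{ right of }I .$$
Equation (4) keeps $\rho\ge\kappa$ to the left of $I$. Its solution, with the convention $1/0=\infty$, is

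$$\frac1{\rho(x,t)}=\frac{\exp(-2\int_0^tg)}{\rho(x,0)}+2\int_0^t\exp\Big(-2\int_\tau^tg\Big)d\tau .\tag{16}$$

Since $g$ decreases in $x$ on $I$, condition (13) persists on $I$ with the same $K$.

*Step 3: the gradient inequality.* Fix $\beta\in(\frac23,1)$. We claim that, for $t<T$,

$$e\le CN^{3\beta/2}.\tag{17}$$

As $e$ is bounded and $N$ is used only as an upper bound, we may assume $0<N<\frac12$. Define the depleted set
$$Z=\{x\in I:\ \rho<g/2K\}.$$
Outside $Z$ we have $\rho(g-\rho)^2\ge\kappa(|g|+|h|)J$. Where $g\ge0$, this follows from $g+|h|\le C\rho$ and $J=h^2/4$. Where $g<0$, it follows from $h=\rho$ and $J\le\rho(\rho+|g|)/2$. Since $\int\rho(g-\rho)^2=\|\partial_tu_2\|^2$, we get

$$\int_{\mathbb R\setminus Z}(|g|+|h|)J\,dx\le CN^2 .\tag{18}$$

In particular, the integrals of $J$ and $h^2$ outside $I$ are at most $CN^2$.

The part of $I$ where $|g|+|h|\le N^{1/2}$ has measure at most $CN^{1/2}$, and on it $J\le CN$. On the rest of $I\setminus Z$ we use Eq. (18) and the Cauchy-Schwarz inequality. The result is

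$$\int_{I\setminus Z}J\le CN^{3/2},\qquad \int_{I\setminus Z}|h|\le CN+CN\Big(\int_I\frac{dx}{\max(|g|,N^{1/2})}\Big)^{1/2}\le CN^\beta .\tag{19}$$

On $Z$ the mode $u_2$ may dissipate almost nothing. However, every point of $Z$ pushes the wall in the same direction, and this is detected by the other modes. Multiply the last equation in (14) by $v'$ and integrate. Translation invariance gives $\langle\nabla E_r[v],v'\rangle=0$, so
$$\int hg'\,dx=2\langle\partial_tv,v'\rangle=O(N).$$
On $Z$ we have $h<0$, and hence $hg'\ge\kappa|h|$. The contribution of $I\setminus Z$ is bounded by Eq. (19). That of $\mathbb R\setminus I$ is $O(N)$, because $\|g'\|\le C$. Therefore

$$\int_I|h|\,dx\le CN^\beta .\tag{20}$$

Let $x\in Z$. By Step 2, $\rho(x')<g(x)/2$ for all $x'>x$ in $I$. On the other hand, $g(x')\ge3g(x)/4$ on an interval $[x,x+\kappa g(x)]\subset I$. There $|h|\ge g(x)/4$, so Eq. (20) gives $g(x)^2\le CN^\beta$. As $|h|\le g$ on $Z$,
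$$\int_ZJ\le\sup_Zg\int_Z|h|\le CN^{3\beta/2}.$$

Finally, pair the last equation in (14) with $f$. By Eqs. (15), (18) and (20),
$$\kappa\|f\|_{H^1}^2\le CN\|f\|+C\|f\|_\infty\int_I|h|\le CN^\beta\|f\|_{H^1}.$$
Hence $E_r-E_0\le CN^{2\beta}$. Adding these bounds proves Eq. (17).

*Step 4: convergence.* Apply Eq. (12) with $\alpha=2/(3\beta)$. It gives $\|u-\bar u\|\le Cd+Cd^{2(1-\alpha)}<\eta/2$ for small $d$, so $T=\infty$. Now Eq. (17) holds for all time and for every $\beta\in(\frac23,1)$.

It follows that $u$ converges in $L^2$ at the rate $t^{-(1-\alpha)/(2\alpha-1)}$. The limit is a translate of $\bar u$, because $e\to0$ and $u_2\ge0$. Letting $\alpha\downarrow\frac23$ proves (b), and also gives $e=O(t^{-3\nu})$ for every $\nu<1$.

*Step 5: optimality.* Suppose that the estimate in (b) holds for some $\nu>1$. Then
$$\|v-\bar v_{s_\infty}\|_\infty\le C\big(\sqrt e+\|v-\bar v_{s_\infty}\|\big)$$
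is integrable in time. For $0<x-x_0-s_\infty<1/t$ this gives $\int_\tau^tg\ge-C$ for all $\tau\le t$. By Eq. (16), $\rho\ge\kappa/t$ on that interval for large $t$, whereas the limiting wall has $u_2=0$ there. Hence $\|u-\bar u_{s_\infty}\|\ge\kappa/t$, a contradiction. ∎

## 5. Conclusion

Whenever square cells are linearly stable, two domains rotated by 45 degrees can be joined by a stable wall containing all four harmonics, at any orientation. For the configuration of [2], the admissible wall is unique and has a single internal boundary. Its relaxation under condition (13) is algebraic, with limiting exponent 1. Hexagonal ground states support twelvefold walls in the same way. Broad walls of both kinds are described by Eq. (8).

As in [2], we have treated real amplitudes that depend only on the coordinate across the wall. Phase perturbations, bending of the wall and higher-derivative corrections are outside this model. Within it, we have not proved uniqueness except in the setting of Theorem 2, convergence for $\theta=0$ without condition (13), or stability of the hexagonal wall when $\theta$ is a multiple of $30^\circ$.
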